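# A short proof that warped products propagate backward under the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotschwar proved that if a complete Ricci flow of bounded curvature is a locally warped product with Einstein fibers at its final time, then it is one at all earlier times. We give a short proof. We apply one fixed linear operator to the metric, derive one differential inequality for the result, and conclude by logarithmic convexity. The proof quotes no uniqueness or analyticity theorem. It also shows that the assumed bound on the mean curvature of the fibers is automatic.

## 1. Introduction

All manifolds are connected. We write the flow in backward time:

$$\partial_\tau g=2\operatorname{Rc}(g),\qquad 0\le\tau\le\Omega. \tag{1}$$

Let $\pi:M\to B$ be a surjective submersion with connected fibers of dimension $m\ge1$. A metric $g_0$ on $M$ is a *locally warped product with Einstein fibers* if every point has a neighborhood $U\times F$, with $U\subset B$, on which $\pi$ is the first projection and

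$$g_0=\check g_0+h^2\bar g,\qquad \operatorname{Rc}(\bar g)=\lambda\bar g. \tag{2}$$

Here $\check g_0$ is a metric on $U$, $h$ is a positive function on $U$, $\bar g$ is a metric on $F$, and $\lambda$ is a constant. The vertical part $\gamma=h^2\bar g$ of $g_0$ is globally defined.

**Theorem 1.** *Let $g(\tau)$ be a smooth complete solution of (1) with uniformly bounded curvature. Suppose $g_0=g(0)$ is a locally warped product with Einstein fibers. Then there are smooth families of metrics $\check g(\tau)$ and positive functions $\phi(\tau)$ on $B$ such that*

$$g(\tau)=\pi^*\check g(\tau)+(\phi(\tau)\circ\pi)\,\gamma\qquad(0\le\tau\le\Omega).$$

*In particular, $\pi$ remains a Riemannian submersion, and $g(\tau)=\check g(\tau)+\phi(\tau)h^2\bar g$ wherever (2) holds.*

**Corollary 2.** *Let $(F_i,\bar g_i)$, $1\le i\le l$, be Einstein. Let $g(\tau)$ be a complete solution of (1) with bounded curvature on $B\times F_1\times\dots\times F_l$. If $g(0)$ has the form $\check g+\sum h_i^2\bar g_i$, with $\check g$ and the $h_i$ defined on $B$, then so does every $g(\tau)$.*

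### Previous work

These results are due to Kotschwar [K4], who also assumes that the fibers have bounded mean curvature. Theorem 1 contains his Theorem 1.2. Corollary 2 contains his Theorem 1.1 (the case $l=1$) and his Corollary 1.3. Completeness is implicit in those last two statements, since he deduces them from his Theorem 1.2. We show in §5.2 that it cannot be omitted.

The proof in [K4] is the only one I know of. It evolves the horizontal and vertical distributions in time and forms eight tensors from O'Neill's invariants, $\operatorname{Rc}$, $\nabla\operatorname{Rc}$ and $\nabla\operatorname{Rm}$. Five sections of computation show that these satisfy a closed system of differential inequalities. The general backward uniqueness theorem of [K1, K3] is then invoked. Kotschwar also mentions, without pursuing it, a possible approach through the time-analyticity theorem of [K2].

### What is new

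We define a time-independent first-order linear operator $S$ whose kernel consists of the tensors of warped form. We show that $u=Sg$ satisfies

$$|\partial_\tau^2u+g^{ij}\nabla_i\nabla_j\partial_\tau u|\le C\big(|\partial_\tau u|+|\nabla\partial_\tau u|+|u|+|\nabla u|+|\nabla^2u|\big),$$

and that this forces $u=0$. Two ideas replace the computations of [K4].

1. **Freezing the fiber variable.** At each point we compare $g$ with an exactly warped metric, for which all error terms vanish. The cancellations therefore never have to be computed.
2. **Allowing $\nabla^2u$ on the right.** This term is absorbed by two integrations by parts. The system then needs no prolongation, and the evolution equations of $\operatorname{Rm}$ and $\nabla\operatorname{Rm}$ do not enter it.

The last step is the logarithmic convexity argument of Agmon and Nirenberg [AN], which Kotschwar applied to geometric flows in [K3]. We give it in full. The substitution preceding it is analogous to one used by Pego [P] in viscoelasticity.

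The proof occupies §§2–4. Besides textbook Riemannian geometry, it uses only Shi's derivative estimates. Section 5 is independent of it, and includes a short derivation of the application to shrinking solitons in [K4].

## 2. Preliminaries

Fix $0<T<\Omega$. Throughout §§2–4, $\nabla$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the **fixed** metric $g_0$. We write

$$|k|_j=\sum_{i\le j}|\nabla^ik|,\qquad \Box=g^{ij}(\tau)\nabla_i\nabla_j .$$

Constants $C,c>0$ are uniform on $M\times[0,T]$. A tensor field $k$ is *controlled* if every $\nabla^i\partial_\tau^jk$ is bounded on $M\times[0,T]$.

Shi's estimates [S] say that, since $T<\Omega$, all covariant derivatives of the curvature of $g(\tau)$ are bounded on $M\times[0,T]$. Integrating (1) and its derivatives in time then shows, as usual, that $g$ and $g^{-1}$ are controlled (see [H, §2]).

### The product connection

Let $H$ and $V$ be the horizontal and vertical projections of $g_0$, and let $\omega=d\log h$. This form is globally defined, because the fibers have mean curvature vector $-m\omega^\sharp$. Let $D$ be the Levi-Civita connection of the local product metric $\check g_0+\bar g$. The standard warped product formulas [O, Ch. 7] give

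$$\nabla_XY-D_XY=\omega(X)VY+\omega(Y)VX-\langle VX,VY\rangle\,\omega^\sharp, \tag{3}$$

$$DV=0,\qquad (D\omega+\omega\otimes\omega)(X,Y)=-\frac1m\sum_{\alpha}\operatorname{Rm}_{g_0}(HX,e_\alpha,e_\alpha,HY), \tag{4}$$

where $(e_\alpha)$ is an orthonormal vertical frame. By (3), $D$ is globally defined.

**Lemma 3.** *The tensors $\omega$, $V$ and $\nabla-D$ are controlled. Hence $|k|_j$ is uniformly equivalent to $\sum_{i\le j}|D^ik|$.*

*Proof.* Let $K$ bound the absolute value of the sectional curvature of $g_0$. The leaves $U\times\{x\}$ are totally geodesic, so a unit-speed geodesic $\sigma:\mathbb R\to M$ that starts horizontally stays horizontal. By (3) and (4), $y=\omega(\sigma')$ satisfies $y'+y^2\le K$. If $y(0)<-\sqrt K$, then $y$ reaches $-\infty$ in finite time, which is impossible. Since $\sigma'(0)$ is an arbitrary horizontal unit vector, $|\omega|\le\sqrt K$.

By (3) and (4), $\nabla V$ and $\nabla\omega$ are polynomial expressions in $V$, $\omega$ and $\operatorname{Rm}_{g_0}$. Induction now bounds all higher derivatives. ∎

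### Warped tensors

Call a symmetric 2-tensor on an open subset of $M$ *warped* if it locally has the form $a+\psi\bar g$, where the tensor $a$ and the function $\psi$ are pulled back from $B$. Replacing $\bar g$ by $\gamma$ gives the same notion. Our goal is to show that $g(\tau)$ is warped.

Let $L_g$ be the Lichnerowicz Laplacian of $g$. The first variation of the Ricci tensor [B, Theorem 1.174] is

$$2\frac{d}{ds}\Big|_{s=0}\operatorname{Rc}(g+sk)=-L_gk+\mathcal L_Xg,\qquad g(X,\cdot)=\operatorname{div}_gk-\tfrac12\,d\operatorname{tr}_gk. \tag{5}$$

Put $r=\partial_\tau g=2\operatorname{Rc}(g)$. For $k=r$ the Bianchi identity gives $X=0$, so

$$\partial_\tau r=-L_gr. \tag{6}$$

The next lemma is the only place where the proof uses the Einstein condition.

**Lemma 4.** *If $g$ is any warped metric and $k$ is a warped tensor, then $\operatorname{Rc}(g)$ and $L_gk$ are warped.*

*Proof.* Locally write $g=\check g+f^2\bar g$ and $k=a+\psi f^2\bar g$. Then

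$$\operatorname{Rc}(g)=\operatorname{Rc}(\check g)-\frac mf\operatorname{Hess}_{\check g}f+\big(\lambda-f\Delta_{\check g}f-(m-1)|df|_{\check g}^2\big)\bar g,$$

which is warped. Applying this to $g+sk$ shows that the left side of (5) is warped. Moreover,

$$\operatorname{tr}_gk=\operatorname{tr}_{\check g}a+m\psi,\qquad \operatorname{div}_gk=\operatorname{div}_{\check g}a+m\,a(\operatorname{grad}_{\check g}\log f,\cdot)-m\psi\,d\log f$$

are pulled back from the base. So $X$ is the lift of a vector field on the base, and $\mathcal L_Xg=\mathcal L_X\check g+X(f^2)\bar g$ is warped. By (5), so is $L_gk$. ∎

## 3. The differential inequality

For a symmetric 2-tensor $k$, define

$$Pk=k(H\cdot,H\cdot)+\tfrac1m\langle k,\gamma\rangle\gamma,\qquad k^\circ=k-Pk,\qquad (D^Vk)_X=D_{VX}k,$$

and set

$$Sk=(k^\circ,\ Dk^\circ,\ D^Vk).$$

The operator $S$ is linear, of first order, and independent of $\tau$. Its coefficients are controlled by Lemma 3.

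On $U\times F$ we have $Pk=a(b,x)+\psi(b,x)\bar g$, where $a(b,x)$ is a symmetric form on $T_bB$. The equation $Sk=0$ says that $k=Pk$ and that $a$ and $\psi$ are locally independent of $x$. Thus **$Sk=0$ if and only if $k$ is warped.**

Given any $k$ and a point $p=(b_0,x_0)$, define a warped tensor near $p$ by freezing the fiber variable in the coefficients:

$$k_p=a(b,x_0)+\psi(b,x_0)\,\bar g .$$

**Lemma 5.** *For each $j\ge0$, we have $|k-k_p|_{j+1}\le C_j|Sk|_j$ at the point $p$.*

*Proof.* By Lemma 3 we may use $D$ in place of $\nabla$. Consider $D^i_{X_1,\dots,X_i}(k-k_p)$ at $p$, where $0\le i\le j+1$ and each of $X_1,\dots,X_i$ is a horizontal or a vertical unit vector.

Suppose all these vectors are horizontal. We have $k-k_p=k^\circ$ along the leaf $U\times\{x_0\}$, which is totally geodesic for $D$. So the derivative equals $D^i_{X_1,\dots,X_i}k^\circ$.

Suppose one of them is vertical. On a Riemannian product, horizontal covariant derivatives commute with vertical ones. We may therefore assume that the innermost vector $X_i$ is vertical. Since $DV=0$ and $D^Vk_p=0$, the derivative is a component of $D^{i-1}(D^Vk)$.

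In both cases it is bounded by $C_j|Sk|_j$. ∎

**Proposition 6.** *The controlled fields $u=Sg$ and $v=\partial_\tau u=Sr$ vanish at $\tau=0$ and satisfy*

$$|\partial_\tau v+\Box v|\le C\big(|v|_1+|u|_2\big). \tag{7}$$

*Proof.* They vanish at $\tau=0$ because $g_0$ and $\operatorname{Rc}(g_0)$ are warped.

Fix a time and a point $p$, and form the warped tensors $g_p$ and $r_p$. At $p$ we have $g_p=Pg\ge c\,g_0$, so $g_p$ is a metric near $p$. By Lemma 5, $|g_p|_3$ and $|r_p|_3$ are bounded at $p$, uniformly in $p$ and $\tau$.

Near $p$ we have $Sr_p=0$, and $SL_{g_p}r_p=0$ by Lemma 4. Applying $S$ to (6) therefore gives

$$-(\partial_\tau v+\Box v)=(SL_g-\Box S)(r-r_p)+\big(SL_gr_p-SL_{g_p}r_p\big). \tag{8}$$

We need only the general form of $L_g$. It equals $\Box$ plus an operator of order at most one, whose coefficients are universal polynomials in $g$, $g^{-1}$, $\nabla g$, $\nabla^2g$ and $\operatorname{Rm}_{g_0}$.

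Since $\Box$ has scalar principal symbol, the third-order terms of $SL_g-\Box S$ cancel. This operator thus has order at most two, with bounded coefficients. By Lemma 5, the first term on the right of (8) is bounded at $p$ by

$$C|r-r_p|_2\le C|v|_1 .$$

Next, $SL_gk$ is a polynomial, with bounded coefficients, in $g^{-1}$ and the $\nabla$-derivatives of $g$ and $k$ of order at most three. Polynomials are Lipschitz on bounded sets, and $g^{-1}-g_p^{-1}=g^{-1}(g_p-g)g_p^{-1}$. By Lemma 5 again, the second term is bounded at $p$ by

$$C|g-g_p|_3\le C|u|_2 .$$

This proves (7). ∎

## 4. Backward uniqueness

**Proposition 7.** *Let $u$ be controlled and let $v=\partial_\tau u$. If (7) holds and $u(0)=v(0)=0$, then $u=0$ on $M\times[0,T]$.*

*Proof.* Fix $o\in M$ and put $\theta=e^{-\kappa\,d_{g_0}(o,\cdot)}$. By Bishop's volume comparison, the measure $d\nu=\theta\,d\mathrm{vol}_{g_0}$ is finite for large $\kappa$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(\nu)$, and let $\|k\|_j=\big\||k|_j\big\|$.

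The weight is Lipschitz, with $|\nabla\theta|\le\kappa\theta$ almost everywhere. Since $g_0$ is complete, the usual cutoff argument allows us to integrate controlled fields by parts. Define

$$Ak=k-\theta^{-1}\nabla_i(\theta g^{ij}\nabla_jk).$$

Then $A=A(\tau)$ is symmetric on controlled fields, and

$$(Ak,k)=\int\big(|k|^2+g^{ij}\langle\nabla_ik,\nabla_jk\rangle\big)\,d\nu\ge c\|k\|_1^2,\qquad \|Ak+\Box k\|\le C\|k\|_1. \tag{9}$$

*Step 1: an elliptic estimate.* Let $k$ be controlled. Integrating by parts twice and commuting derivatives gives

$$\|\Box k\|^2=\int g^{ij}g^{\alpha\beta}\langle\nabla_\alpha\nabla_ik,\nabla_\beta\nabla_jk\rangle\,d\nu+O\big(\|k\|_1\|k\|_2\big).$$

The error terms come from $\nabla g^{-1}$, $\nabla\log\theta$ and $\operatorname{Rm}_{g_0}$, which are bounded. The integral is at least $c\|\nabla^2k\|^2$, so $\|k\|_2\le C(\|\Box k\|+\|k\|_1)$. By (9), both $\|k\|_1$ and $\|\Box k\|$ are at most $C\|Ak\|$. Hence

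$$\|k\|_2\le C\|Ak\|. \tag{10}$$

*Step 2: a first-order equation.* Primes denote $\tau$-derivatives. Consider the pairs

$$Z=(v,\ v-Au),\qquad W=(Av,\ 0),$$

and put

$$E=\|Z\|^2,\qquad Q=(W,Z)=(Av,v).$$

The integrands and their $\tau$-derivatives are bounded, so we may differentiate under the integral sign. By (9) and (10), $\|v\|_1^2\le CQ$ and $\|u\|_2^2\le C\|Au\|^2\le CE$. Since $u'=v$, we have

$$Z'=W+R,\qquad R=(v'-Av,\ v'-Av-A'u).$$

The operator $A'$ has order two and bounded coefficients. So (7) and (9) give

$$\|R\|^2\le C\big(\|v\|_1^2+\|u\|_2^2\big)\le C(E+Q).$$

It follows that

$$E'=2Q+2(R,Z)\le C(E+Q). \tag{11}$$

Differentiating the integral in (9) gives

$$Q'\ge2(Av,v')-CQ=2(W,Z')-CQ .$$

*Step 3: logarithmic convexity.* We have $E(0)=0$. If $E$ is not identically zero, there are times $\tau_0<\tau_1$ with $E(\tau_0)=0$ and $E>0$ on $(\tau_0,\tau_1]$. On this interval put $N=Q/E$ and $Y=W-NZ$. Then $(Y,Z)=0$ and $Z'=Y+NZ+R$, so

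$$\begin{aligned}
EN'=Q'-NE'&\ge2(Y,Z')-CQ\\
&=2\|Y\|^2+2(Y,R)-CQ\\
&\ge-\tfrac12\|R\|^2-CQ\ \ge\ -C(E+Q).
\end{aligned}$$

Thus $e^{C\tau}(N+1)$ is nondecreasing, and $N$ is bounded on $(\tau_0,\tau_1]$. By (11), $E'\le C_1E$ on this interval for some constant $C_1$. Since $E(\tau_0)=0$, Gronwall's inequality gives $E(\tau_1)=0$, a contradiction.

Therefore $E\equiv0$. So $v\equiv0$, and hence $u\equiv0$. ∎

**Proof of Theorem 1.** Propositions 6 and 7 give $Sg=0$ on $M\times[0,T]$ for every $T<\Omega$. By continuity this holds on $M\times[0,\Omega]$. Thus $g(\tau)=a+\phi\gamma$, where $a$ and $\phi$ are locally pulled back from $B$. The fibers are connected, so $a$ and $\phi$ descend to $B$. They are smooth and positive there because $g$ is. ∎

**Proof of Corollary 2.** For each $i$, apply Theorem 1 to the projection that forgets $F_i$. It shows that $TF_i$ is $g(\tau)$-orthogonal to the other factors and that $g(\tau)|_{TF_i}=\phi_i\bar g_i$. It also shows that neither $\phi_i$ nor the restriction of $g(\tau)$ to the other factors depends on the point of $F_i$. Taking all $i$ together, $g(\tau)=a+\sum\phi_i\bar g_i$, where $a$ and the $\phi_i$ depend only on $\tau$ and the point of $B$. ∎

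## 5. Two complements

### 5.1. Asymptotically conical shrinkers

Kotschwar also uses his system of invariants to prove a result on gradient shrinking solitons, that is, solutions of $\operatorname{Rc}+\operatorname{Hess}f=g/2$. That system is not needed for this result either.

Let $\Sigma$ be closed. An end is *asymptotic to the cone* $ds^2+s^2g_\Sigma$ if it can be identified with some $(s_0,\infty)\times\Sigma$ so that $\mu^{-2}\rho_\mu^*g$ converges to the cone metric in $C^2_{\rm loc}$ as $\mu\to\infty$. Here $\rho_\mu(s,x)=(\mu s,x)$.

**Theorem 8** ([K4, Theorem 1.5]). *Suppose an end of a gradient shrinking soliton is asymptotic to the cone over a product $\Sigma$ of closed Einstein manifolds $(\Sigma_i,\bar g_i)$. Then a neighborhood of infinity of that end is isometric to a metric $ds^2+\sum h_i(s)^2\bar g_i$ on some $(s_1,\infty)\times\Sigma$.*

The proof in [K4] quotes a generalization of the backward uniqueness principle behind the following theorem of Kotschwar and Wang. We quote only the theorem itself.

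> [KW, Theorem 1.2]. If two gradient shrinking solitons, not necessarily complete, are asymptotic to the same cone along an end of each, then they are isometric on neighborhoods of infinity of these ends.

*Proof of Theorem 8.* It suffices to construct one soliton of the required form asymptotic to the given cone. (This strategy is used in [KW] for rotationally symmetric cones.)

Let $m_i=\dim\Sigma_i$ and $\operatorname{Rc}(\bar g_i)=\lambda_i\bar g_i$. Take $f=f(s)$, and put $\ell_i=h_i'/h_i$ and $\xi=f'-\sum m_j\ell_j$. The radial and tangential parts of the soliton equation are

$$\xi'=\tfrac12+\sum m_j\ell_j^2,\qquad \ell_i'=\xi\ell_i+\lambda_ih_i^{-2}-\tfrac12. \tag{12}$$

Let $s_0\ge1$. For continuous $z=(z_i)$ on $[s_0,\infty)$ with $\|z\|_*:=\sup s^2|z|\le1$, set

$$\ell_i=\frac1s+z_i,\qquad h_i=s\exp\Big(-\int_s^\infty z_i\Big),\qquad q=\int_s^\infty\sum m_j\ell_j^2,\qquad \xi=\frac s2-q .$$

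The first equation in (12) holds. The second becomes

$$z_i'=\tfrac s2z_i+G_i[z],\qquad G_i[z]=s^{-2}+\lambda_ih_i^{-2}-q\ell_i. \tag{13}$$

On the unit ball of $\|\cdot\|_*$ we have $|\ell_i|\le2/s$, $q\le C/s$ and $h_i\ge s/e$. The formulas then show that $G$ is bounded and Lipschitz in $\|\cdot\|_*$, with constants independent of $s_0$. Define

$$(\Phi z)(s)=-\int_0^\infty e^{-st/2-t^2/4}\,G[z](s+t)\,dt .$$

The kernel has integral at most $2/s$, so $\Phi$ is a contraction of the unit ball when $s_0$ is large. Its fixed point solves (13), is smooth, and satisfies $z=O(s^{-3})$.

By (13), $z'=O(s^{-2})$, and hence $G[z]'=O(s^{-3})$. Differentiating $z=\Phi z$ under the integral now gives $z'=O(s^{-4})$. Thus $w_i=\log(h_i/s)$ satisfies

$$|w_i|+s|w_i'|+s^2|w_i''|=O(s^{-2}),$$

which gives the required convergence to the cone. ∎

### 5.2. Completeness is necessary

The following Tychonoff-type example shows that Corollary 2 fails for incomplete flows, even when $l=1$ and $h_1\equiv1$. The metric $g=e^{\psi(x,\tau)}(dx^2+dy^2)$ solves (1) exactly when $\psi_{xx}=-\partial_\tau e^\psi$.

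Consider series $\psi=\sum_j\psi_j(\tau)x^j/j!$, where each $\psi_j\in C^\infty[0,1]$ vanishes to infinite order at $0$, such that

$$\|\psi\|=\sum_{j,k\ge0}\frac{\varepsilon^j}{(j+2k)!}\sup|\psi_j^{(k)}|<\infty .$$

They form a Banach algebra, because $\binom j{j'}\binom k{k'}\le\binom{j+2k}{j'+2k'}$. The operator $J\psi=\sum_j\psi_j'\,x^{j+2}/(j+2)!$ has norm at most $\varepsilon^2$. The function $\eta=e^{-1/\tau^2}$ satisfies $\sup|\eta^{(k)}|\le C^{k+1}(k!)^{3/2}$ by Cauchy's estimates, so its norm is finite and independent of $\varepsilon$.

For small $\varepsilon$, the map $\psi\mapsto\eta-J(e^\psi-1)$ is therefore a contraction of the ball of radius $\|\eta\|+1$. Its fixed point converges, with all derivatives, for $|x|\le\varepsilon/2$. It gives a solution of (1) with bounded curvature on $B\times F$, where $B$ is the $y$-axis and $F=\{|x|<\varepsilon/2\}$.

At $\tau=0$ this solution is a flat product. For $\tau>0$ we have $\psi_{xx}(0,\tau)=-\eta'e^\eta\ne0$. So $g(\partial_y,\partial_y)$ depends on $x$, and $g(\tau)$ is not a warped product over $B$.
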